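\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A short proof of the convergence rate of the Euler--Maruyama scheme
for Type-II backward stochastic Volterra integral equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Hamaguchi and Taguchi:
for Type-II backward stochastic Volterra integral equations (BSVIEs) with
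Lipschitz coefficients, the backward Euler--Maruyama scheme converges to the
adapted M-solution in $L^2$ with order $1/2$. We insert the scheme into the
equation and bound the residual by the Gaussian Poincar\'e inequality and one
energy estimate for the gradient of the scheme. The proof needs no Malliavin
calculus, no $L^p$-estimates with $p>2$ and no intermediate system of backward
stochastic differential equations. It also removes the smallness condition on
the mesh. The $L^2$-time regularity of the M-solution, which is usually an
ingredient of such proofs, is obtained as a consequence.
\end{abstract}

\noindent\textbf{Keywords:} Backward stochastic Volterra integral equations;
adapted M-solutions; Euler--Maruyama scheme; Gaussian Poincar\'e inequality;
$L^2$-time regularity.\\
\textbf{2020 Mathematics Subject Classification}: 60H20; 65C30; 60H35.

\section{Introduction}

Backward stochastic Volterra integral equations (BSVIEs) extend the backward
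stochastic differential equations (BSDEs) of Pardoux and Peng \cite{PaPe90} by
letting the data depend on the initial time. They go back to Lin \cite{Li02} and
Yong \cite{Yo06}, and they arise as adjoint equations in the control of
stochastic Volterra equations (see \cite{Yo08,ShWaYo15}). An equation of the form
\begin{equation}\label{general}
Y(t)=\Psi(t)+\int_t^T G(t,s,Y(s),Z(t,s),Z(s,t))\rd s-\int_t^T Z(t,s)\rd W(s),
\quad t\in[0,T],
\end{equation}
is said to be of Type-II, and of Type-I if the driver $G$ does not depend on its
last argument. Because of the term $Z(s,t)$, the equation alone does not
determine $(Y,Z)$. Yong \cite{Yo08} prescribed the missing values of $Z$ through
the martingale representation of $Y(t)$, and called the resulting pair the
\emph{adapted M-solution}.

For BSDEs, the order $1/2$ of the backward Euler--Maruyama scheme is due to
Zhang \cite{Zh04} and Bouchard and Touzi \cite{BoTo04}. It rests on Zhang's
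theorem on the $L^2$-time regularity of $Z$. For particular classes of Type-I
BSVIEs, discretizations were studied by Bender and Pokalyuk \cite{BePo13} and by
Wang \cite{WaY18}. Hamaguchi and Taguchi \cite{HaTa} treated the Type-II equation
\begin{equation}\label{BSVIE}
\begin{split}
Y(t)&=\psi(t,X(t),X(T))+\int_t^T g(t,s,X(t),X(s),Y(s),Z(t,s),Z(s,t))\rd s\\
&\quad-\int_t^T Z(t,s)\rd W(s),\quad t\in[0,T],
\end{split}
\end{equation}
where
\begin{equation}\label{SDE}
X(t)=x+\int_0^t b(s,X(s))\rd s+\int_0^t\sigma(s,X(s))\rd W(s),\quad t\in[0,T].
\end{equation}
They constructed an explicit scheme and proved the order $1/2$ for Lipschitz
coefficients. Their proof first compares the BSVIE with a finite system of
BSDEs, and then compares that system with the scheme. Both errors involve the
time regularity of the system. This regularity is established by Malliavin
calculus, a continuum of variational BSDE systems, and a new $L^p$-theory for
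Type-II BSVIEs with $p>2$. Recently, Diaz-Lozano and Di Nunno \cite{DLDN26}
obtained regularity and convergence results for Type-I equations with Malliavin
differentiable data, again by Malliavin calculus for BSDE systems. For Type-II
equations, we know of no proof other than the one in \cite{HaTa}.

The aim of this paper is to give a direct proof. We obtain the main theorems of
\cite{HaTa} under the assumptions made there:
\begin{itemize}
\item For every time mesh $\pi$, the squared $L^2$-error of the scheme is at
most $C(1+|x|^2)|\pi|$ (see Theorem \ref{Thm_rate}). In \cite{HaTa}, the mesh
size $|\pi|$ is required to be small.
\item The modulus of the $L^2$-time regularity of the M-solution satisfies the
corresponding bound, with no continuity of $b$ and $g$ in the variable $s$
(see Theorem \ref{Thm_reg}).
\end{itemize}

The idea is to study the regularity of the scheme instead of that of a
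continuous-time equation. By the martingale representation theorem, the scheme
solves a BSVIE up to a residual. The main part of the residual is the part of
each martingale increment that is not linear in the Brownian increment. The
Gaussian Poincar\'e inequality bounds it by the conditional variance of the
gradient of the scheme with respect to the state. This gradient is an ordinary
derivative in $\real^{2n}$, and it satisfies a backward recursion in which the
conditional variances telescope. A nondecreasing weight accounts for the growth
of $\sigma$, so only second moments appear.

Several ingredients are known. The a priori estimate in Section \ref{sec_pre} is
a form of Yong's stability estimate \cite{Yo08}. The use of exponential weights
for Type-II equations is taken from Shi, Wang and Yong \cite{ShWaYo15}, and a
discrete version appears in \cite{HaTa}. Bounding the error by the residual is
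the a posteriori approach of Bender and Steiner \cite{BeSt13} for BSDEs. The
observation that the regularity of $Z$ comes from a square-integrable
martingale part in the differentiated equation underlies Zhang's theorem
\cite{Zh04}. Our contribution is to carry out this step on the scheme itself
(see Proposition \ref{Prop_rem}), which makes the other stages unnecessary.

The remaining sections are arranged as follows. Section \ref{sec_pre} contains
the notation and two standard inequalities. In Section \ref{sec_scheme}, we
estimate the remainders of a general backward Euler--Maruyama scheme. In Section
\ref{sec_main}, we state and prove the main results. In the Appendix, we show
that the BSDE approximation theorem of \cite{HaTa} also follows quickly from the
a priori estimate, although we do not use that theorem.

\section{Preliminaries}\label{sec_pre}

\subsection{Notation}

We fix $T>0$ and a $d$-dimensional Brownian motion $W$ with augmented natural
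filtration $(\cF_t)_{t\ge0}$, and we write $\e_t[\cdot]=\e[\cdot|\cF_t]$.
Matrices carry the Frobenius norm $|\cdot|$, and $\nabla$ denotes the Jacobian
matrix. For a tuple such as $\theta=(y,z_1,z_2)$, we write $|\theta|_1$ for the
sum of the norms of its entries. Lipschitz constants of functions of several
variables refer to $|\cdot|_1$. We put $\Delta[0,T]=\{(t,s):0\le t\le s\le T\}$.

For a time mesh $\pi=\{0=t_0<\dots<t_N=T\}$, let $\Delta t_k=t_{k+1}-t_k$,
$\Delta W_k=W(t_{k+1})-W(t_k)$ and $|\pi|=\max_k\Delta t_k$. For
$t\in[t_k,t_{k+1})$, let $\tau(t)=t_k$ and $\tau^*(t)=t_{k+1}$, and let
$\tau(T)=T$. Unless stated otherwise, the indices $k,\ell$ run over
$0,\dots,N-1$.

The processes $X$, $Y$, $Z$ take values in $\real^n$, $\real^m$,
$\real^{m\times d}$. The letter $C$ stands for constants depending only on $T$
and on the constant $L$ in the assumptions. The dimensions $n,m,d$ are fixed and
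are not displayed in the constants. (The same is true in \cite{HaTa}, where they
enter, for example, through the norm of the identity matrix in Lemma 5.7.)

Let $\cH$ be the space of measurable pairs $(Y(\cdot),Z(\cdot,\cdot))$ such that
$Y$ and, for a.e.\ $t$, $Z(t,\cdot)$ are progressively measurable, and
\[
\|(Y,Z)\|^2:=\e\Big[\int_0^T|Y(t)|^2\rd t+\int_0^T\!\!\int_0^T|Z(t,s)|^2\rd s\rd t\Big]<\infty .
\]
Let $\cM$ be the linear subspace of pairs with
$Y(t)=\e[Y(t)]+\int_0^tZ(t,s)\rd W(s)$ for a.e.\ $t$. By It\^o's isometry, every
$(Y,Z)\in\cM$ satisfies
\begin{equation}\label{Mprop}
\e\Big[\int_0^t|Z(t,s)|^2\rd s\Big]\le\e[|Y(t)|^2],\quad\text{a.e. }t\in[0,T].
\end{equation}
To $(Y,Z)\in\cH$ we attach the triple $\Theta(t,s)=(Y(s),Z(t,s),Z(s,t))$ for
$(t,s)\in\Delta[0,T]$. The triples $\widehat\Theta$ and $\widetilde\Theta$ are
attached in the same way to $(\widehat Y,\widehat Z)$ and
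$(\widetilde Y,\widetilde Z)$. By Fubini's theorem,
\begin{equation}\label{triple}
\e\Big[\int_0^T\!\!\int_t^T|\Theta(t,s)|_1^2\rd s\rd t\Big]\le C\|(Y,Z)\|^2 .
\end{equation}

\subsection{A priori estimate for Type-II BSVIEs}

An \emph{adapted M-solution} of \eqref{general} is a pair in $\cM$ which
satisfies the equation for a.e.\ $t$, a.s. We quote the following
well-posedness result.

\begin{lemm}[{\cite[Theorem 3.7]{Yo08}}]\label{Lem_Yong}
Let $\Psi$ and $G$ be measurable. Assume that $\Psi(t)$ is $\cF_T$-measurable,
that $G(t,\cdot,\theta)$ is progressively measurable on $[t,T]$, that $G$ is
$L$-Lipschitz in $\theta=(y,z_1,z_2)$, and that
$\e[\int_0^T|\Psi(t)|^2\rd t+\int_0^T\int_t^T|G(t,s,0)|^2\rd s\rd t]<\infty$.
Then \eqref{general} has a unique adapted M-solution.
\end{lemm}

The next lemma is the only estimate for BSVIEs that we need.

\begin{lemm}\label{Lem_apriori}
Let $(Y,Z)\in\cM$ satisfy
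\[
Y(t)=\Xi(t)+\int_t^Tf(t,s)\rd s-\int_t^TZ(t,s)\rd W(s),\quad\text{a.e. }t\in[0,T],
\]
where $\Xi$ and $f$ are measurable and $f(t,\cdot)$ is adapted for a.e.\ $t$.
Put $K=3L^2(T+1)$ and assume that
\begin{equation}\label{cond}
\e\Big[\int_0^s|f(t,s)|^2\rd t\Big]\le K\,\e\Big[|Y(s)|^2+\int_0^s|Z(t,s)|^2\rd t\Big],
\quad\text{a.e. }s\in[0,T].
\end{equation}
Then $\|(Y,Z)\|^2\le4e^{2KT}\e[\int_0^T|\Xi(t)|^2\rd t]$. Condition \eqref{cond}
holds whenever $|f|\le L|\Theta|_1$.
\end{lemm}

\begin{proof}
For a.e.\ $t$, the process
$\eta(s)=Y(t)-\int_t^sf(t,r)\rd r+\int_t^sZ(t,r)\rd W(r)$, $s\in[t,T]$, satisfies
$\eta(T)=\Xi(t)$. Let $\beta=2K$. It\^o's formula for $e^{\beta s}|\eta(s)|^2$
and the inequality $2\eta\cdot f\le\beta|\eta|^2+|f|^2/\beta$ give
\[
\e\Big[e^{\beta t}|Y(t)|^2+\int_t^Te^{\beta s}|Z(t,s)|^2\rd s\Big]
\le e^{\beta T}\e[|\Xi(t)|^2]+\frac1\beta\e\Big[\int_t^Te^{\beta s}|f(t,s)|^2\rd s\Big].
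\]
Let $a<\infty$ be the integral of the left-hand side over $t\in[0,T]$. By
Fubini's theorem and \eqref{cond}, we have
$a\le e^{\beta T}\e[\int_0^T|\Xi(t)|^2\rd t]+a/2$. By \eqref{Mprop}, we have
$\|(Y,Z)\|^2\le2a$. This proves the estimate. The last assertion follows from
\eqref{Mprop}, which bounds the contribution of $Z(s,t)$.
\end{proof}

\subsection{Gaussian Poincar\'e inequality}

\begin{lemm}\label{Lem_Poincare}
Let $\zeta$ be a centered Gaussian vector in $\real^d$ with covariance $hI$,
$h>0$, and let $\phi:\real^d\to\real^m$ be $C^1$ with bounded derivative. Put
$z=h^{-1}\e[\phi(\zeta)\zeta^\top]$. Then
\begin{align}
\e\big[|\phi(\zeta)-\e[\phi(\zeta)]|^2\big]&\le h\,\e\big[|\nabla\phi(\zeta)|^2\big],\label{P1}\\
\e\big[|\phi(\zeta)-\e[\phi(\zeta)]-z\zeta|^2\big]&\le h\,\e\big[|\nabla\phi(\zeta)-\e[\nabla\phi(\zeta)]|^2\big].\label{P2}
\end{align}
\end{lemm}

\begin{proof}
Inequality \eqref{P1} is the Gaussian Poincar\'e inequality
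\cite[Theorem 3.20]{BLM13}, applied to each component. Integration by parts
gives $z=\e[\nabla\phi(\zeta)]$. Hence \eqref{P2} is \eqref{P1} for the function
$w\mapsto\phi(w)-zw$.
\end{proof}

\section{Remainder estimates for general backward Euler--Maruyama schemes}\label{sec_scheme}

In this section, we fix a mesh $\pi$, a point $x\in\real^n$, and deterministic
$L$-Lipschitz functions
\begin{gather*}
b_\ell:\real^n\to\real^n,\qquad\sigma_\ell:\real^n\to\real^{n\times d},\qquad
\psi_k:(\real^n)^2\to\real^m,\\
g_{k,\ell}:(\real^n)^2\times\real^m\times(\real^{m\times d})^2\to\real^m\quad(k<\ell),
\end{gather*}
with $|b_\ell(0)|\le L$ and $|\sigma_\ell(0)|\le L$. No relation between
functions with different indices is assumed. Starting from $X_0=x$ and
$Y_{k,N}=\psi_k(X_k,X_N)$, we define
\begin{equation}\label{scheme}
\begin{cases}
X_{\ell+1}=X_\ell+b_\ell(X_\ell)\Delta t_\ell+\sigma_\ell(X_\ell)\Delta W_\ell,\\[2pt]
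Z_{k,\ell}=\dfrac1{\Delta t_\ell}\e_{t_\ell}[Y_{k,\ell+1}\Delta W_\ell^\top],\\[8pt]
Y_{k,\ell}=\e_{t_\ell}[Y_{k,\ell+1}]
+\Delta t_\ell\,g_{k,\ell}(X_k,X_\ell,Y_{\ell,\ell},Z_{k,\ell},Z_{\ell,k})\1_{\{k<\ell\}}.
\end{cases}
\end{equation}
The backward part is computed for $k=N-1,\dots,0$ and, for each $k$, for
$\ell=N-1,\dots,0$. All the variables are square integrable. We want to estimate
the remainders
\[
R_{k,\ell}:=Y_{k,\ell+1}-\e_{t_\ell}[Y_{k,\ell+1}]-Z_{k,\ell}\Delta W_\ell,
\qquad D_k:=Y_{k,k+1}-\e_{t_k}[Y_{k,k+1}].
\]

We use the nondecreasing adapted weight
$\Lambda_\ell:=1+\max_{j\le\ell}|X_j|^2$. The Cauchy--Schwarz and Doob
inequalities give
$\e_{t_k}[\Lambda_\ell]\le C\Lambda_k+C\sum_{j=k}^{\ell-1}\Delta t_j\e_{t_k}[\Lambda_j]$.
Hence, by the discrete Gronwall inequality,
\begin{equation}\label{moment}
\e_{t_k}[\Lambda_\ell]\le C\Lambda_k\quad(k\le\ell\le N),\qquad
\text{in particular}\quad\e[\Lambda_N]\le C(1+|x|^2).
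\end{equation}

\emph{Until Proposition \ref{Prop_rem}, we assume that the functions $b_\ell$,
$\sigma_\ell$, $\psi_k$, $g_{k,\ell}$ are $C^1$.}

We first write the scheme as a function of the state
$S_{k,\ell}:=(X_{k\wedge\ell},X_\ell)\in\real^{2n}$. This state evolves by
$S_{k,\ell+1}=F_{k,\ell}(S_{k,\ell},\Delta W_\ell)$, where, for
$\xi=(\xi_1,\xi_2)$ and $w\in\real^d$,
\[
F_{k,\ell}(\xi,w):=\xi
+\begin{pmatrix}\1_{\{\ell<k\}}b_\ell(\xi_1)\\ b_\ell(\xi_2)\end{pmatrix}\Delta t_\ell
+\Sigma_{k,\ell}(\xi)w,\qquad
\Sigma_{k,\ell}(\xi):=\begin{pmatrix}\1_{\{\ell<k\}}\sigma_\ell(\xi_1)\\ \sigma_\ell(\xi_2)\end{pmatrix}.
\]
In the same order as above, we define functions on $\real^{2n}$ by
$u_{k,N}=\psi_k$ and
\begin{equation}\label{uv}
\begin{split}
v_{k,\ell}(\xi)&=\frac1{\Delta t_\ell}\e\big[u_{k,\ell+1}(F_{k,\ell}(\xi,\Delta W_\ell))\Delta W_\ell^\top\big],\\
u_{k,\ell}(\xi)&=\e\big[u_{k,\ell+1}(F_{k,\ell}(\xi,\Delta W_\ell))\big]
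+\Delta t_\ell\,g_{k,\ell}\big(\xi,u_{\ell,\ell}(\xi_2,\xi_2),v_{k,\ell}(\xi),v_{\ell,k}(\xi_1,\xi_1)\big)\1_{\{k<\ell\}}.
\end{split}
\end{equation}
For $k<\ell$, we have $S_{k,\ell}=(X_k,X_\ell)$, $S_{\ell,\ell}=(X_\ell,X_\ell)$
and $S_{\ell,k}=(X_k,X_k)$. Since $\Delta W_\ell$ is independent of
$\cF_{t_\ell}$, induction gives $Y_{k,\ell}=u_{k,\ell}(S_{k,\ell})$ and
$Z_{k,\ell}=v_{k,\ell}(S_{k,\ell})$. By the same induction and dominated
convergence, $u_{k,\ell}$ and $v_{k,\ell}$ are $C^1$ with bounded derivatives
(the bounds may depend on $\pi$). We set
$P_{k,\ell}:=\nabla u_{k,\ell}(S_{k,\ell})$ for $\ell\le N$, and
\[
V_{k,\ell}:=\e_{t_\ell}\big[|P_{k,\ell+1}-\e_{t_\ell}[P_{k,\ell+1}]|^2\big],\qquad
q_{k,\ell}:=\Big(|\e_{t_\ell}[P_{k,\ell+1}]|^2+\frac{V_{k,\ell}}{\Delta t_\ell}\Big)^{1/2}.
\]
The variables $P_{k,\ell}$, $V_{k,\ell}$, $q_{k,\ell}$ are bounded and
$\cF_{t_\ell}$-measurable, and $|P_{k,N}|\le C$.

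\begin{lemm}\label{Lem_grad}
We have $P_{k,\ell}=\e_{t_\ell}[P_{k,\ell+1}]+\Delta t_\ell f_{k,\ell}$, where
\begin{equation}\label{fbound}
|f_{k,\ell}|\le C\big\{1+q_{k,\ell}+(|P_{\ell,\ell}|+q_{\ell,k})\1_{\{k<\ell\}}\big\}.
\end{equation}
\end{lemm}

\begin{proof}
Let $A=\nabla_\xi F_{k,\ell}(S_{k,\ell},\Delta W_\ell)$. It has the form
$A=I+B_0\Delta t_\ell+\sum_{\alpha=1}^dB_\alpha\Delta W_\ell^\alpha$, with
$\cF_{t_\ell}$-measurable matrices $B_0,\dots,B_d$ bounded by $C$. Therefore each
of the matrices $U=A-I$ and $U=A\Delta W^\alpha_\ell$, $\alpha=1,\dots,d$,
satisfies $|\e_{t_\ell}[U]|+\e_{t_\ell}[|U|^2]\le C\Delta t_\ell$. Splitting
$P_{k,\ell+1}$ into its conditional mean and the rest, we get
\begin{equation}\label{PU}
|\e_{t_\ell}[P_{k,\ell+1}U]|
\le|\e_{t_\ell}[P_{k,\ell+1}]|\,|\e_{t_\ell}[U]|+V_{k,\ell}^{1/2}\,\e_{t_\ell}[|U|^2]^{1/2}
\le C\Delta t_\ell\,q_{k,\ell}.
\end{equation}
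Now we differentiate \eqref{uv} at $\xi=S_{k,\ell}$. The derivative of the
$\alpha$-th column of $v_{k,\ell}$ is
$\e_{t_\ell}[P_{k,\ell+1}A\Delta W_\ell^\alpha]/\Delta t_\ell$. Hence
$|\nabla v_{k,\ell}(S_{k,\ell})|\le Cq_{k,\ell}$ for all $k,\ell$. The derivative
of the first term of $u_{k,\ell}$ is $\e_{t_\ell}[P_{k,\ell+1}A]$, which differs
from $\e_{t_\ell}[P_{k,\ell+1}]$ by at most $C\Delta t_\ell q_{k,\ell}$ by
\eqref{PU}. By the chain rule, the derivative of the second term is bounded by
\[
C\Delta t_\ell\big\{1+|P_{\ell,\ell}|+|\nabla v_{k,\ell}(S_{k,\ell})|+|\nabla v_{\ell,k}(S_{\ell,k})|\big\}\1_{\{k<\ell\}}.
\]
These bounds give \eqref{fbound}.
\end{proof}

Next, we prove the energy estimate for this recursion.

\begin{lemm}\label{Lem_energy}
We have
\[
\sum_k\Delta t_k\,\e\Big[\Lambda_k|P_{k,k+1}|^2+\sum_\ell\Lambda_\ell V_{k,\ell}\Big]\le C(1+|x|^2).
\]
\end{lemm}

\begin{proof}
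Let $\beta\ge1$, to be chosen at the end; until then $C$ does not depend on
$\beta$. Put $\gamma_\ell=\prod_{j<\ell}(1+\beta\Delta t_j)\in[1,e^{\beta T}]$ and
$\mu_\ell=\gamma_{\ell+1}\Delta t_\ell$. By Young's inequality,
\[
|P_{k,\ell}|^2\le(1+\beta\Delta t_\ell)\Big\{|\e_{t_\ell}[P_{k,\ell+1}]|^2+\frac{\Delta t_\ell}{\beta}|f_{k,\ell}|^2\Big\},
\]
and $|\e_{t_\ell}[P_{k,\ell+1}]|^2=\e_{t_\ell}[|P_{k,\ell+1}|^2]-V_{k,\ell}$. We
multiply by $\gamma_\ell\Lambda_\ell$, take expectations and use
$\Lambda_\ell\le\Lambda_{\ell+1}$ to get
\[
\gamma_\ell\e[\Lambda_\ell|P_{k,\ell}|^2]+\gamma_{\ell+1}\e[\Lambda_\ell V_{k,\ell}]
\le\gamma_{\ell+1}\e[\Lambda_{\ell+1}|P_{k,\ell+1}|^2]+\frac{\mu_\ell}{\beta}\e[\Lambda_\ell|f_{k,\ell}|^2].
\]
Summing over $\ell\ge r$, we obtain
\begin{equation}\label{row}
\gamma_r\e[\Lambda_r|P_{k,r}|^2]\le J_k\quad(0\le r\le N),\qquad
\sum_\ell\gamma_{\ell+1}\e[\Lambda_\ell V_{k,\ell}]\le J_k,
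\end{equation}
where
\[
J_k:=\gamma_N\e[\Lambda_N|P_{k,N}|^2]+\frac1\beta\sum_\ell\mu_\ell\e[\Lambda_\ell|f_{k,\ell}|^2]<\infty .
\]
It thus suffices to show that $J:=\sum_k\mu_kJ_k\le C(1+|x|^2)$.

We bound the terms of \eqref{fbound} in turn. First,
$\e[\Lambda_\ell|\e_{t_\ell}[P_{k,\ell+1}]|^2]\le\e[\Lambda_{\ell+1}|P_{k,\ell+1}|^2]$,
so \eqref{row} gives
\[
\sum_{k,\ell}\mu_k\mu_\ell\,\e[\Lambda_\ell q_{k,\ell}^2]\le(T+1)J.
\]
Second, $q_{\ell,k}$ is $\cF_{t_k}$-measurable. By \eqref{moment} and the previous
bound with $k$ and $\ell$ interchanged,
\[
\sum_{k<\ell}\mu_k\mu_\ell\,\e[\Lambda_\ell q_{\ell,k}^2]
\le C\sum_{k<\ell}\mu_k\mu_\ell\,\e[\Lambda_kq_{\ell,k}^2]\le CJ.
\]
Third, for each $\ell$ we have $\sum_{k=0}^{\ell-1}\mu_k\le T\gamma_\ell$, so
\eqref{row} gives
\[
\sum_{k<\ell}\mu_k\mu_\ell\,\e[\Lambda_\ell|P_{\ell,\ell}|^2]
\le T\sum_\ell\mu_\ell\gamma_\ell\,\e[\Lambda_\ell|P_{\ell,\ell}|^2]\le TJ.
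\]
Together with $|P_{k,N}|\le C$ and \eqref{moment}, these bounds yield
\[
J\le Ce^{2\beta T}(1+|x|^2)+\frac C\beta J.
\]
The choice $\beta=\max\{1,2C\}$ completes the proof.
\end{proof}

We can now estimate the remainders, without the $C^1$ assumption.

\begin{prop}\label{Prop_rem}
For every mesh $\pi$, the scheme \eqref{scheme} satisfies
\[
\sum_k\Delta t_k\,\e\Big[|D_k|^2+\sum_\ell|R_{k,\ell}|^2\Big]\le C(1+|x|^2)|\pi|.
\]
\end{prop}

\begin{proof}
Suppose first that the coefficients are $C^1$. Conditionally on $\cF_{t_\ell}$,
we have $Y_{k,\ell+1}=\phi(\Delta W_\ell)$ with
$\phi(w)=u_{k,\ell+1}(F_{k,\ell}(S_{k,\ell},w))$, and
\[
\nabla\phi(\Delta W_\ell)=P_{k,\ell+1}\Sigma_{k,\ell}(S_{k,\ell}).
\]
The last factor is $\cF_{t_\ell}$-measurable, and its squared norm is at most
$C\Lambda_\ell$. Hence \eqref{P1} and \eqref{P2} give
\[
\e_{t_k}[|D_k|^2]\le C\Delta t_k\Lambda_k\e_{t_k}[|P_{k,k+1}|^2],\qquad
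\e_{t_\ell}[|R_{k,\ell}|^2]\le C\Delta t_\ell\Lambda_\ell V_{k,\ell},
\]
and the assertion follows from Lemma \ref{Lem_energy}.

In general, we mollify $b_\ell$, $\sigma_\ell$, $\psi_k$, $g_{k,\ell}$. The
mollified functions are $L$-Lipschitz and converge uniformly, so they eventually
satisfy the assumptions of this section with $2L$ in place of $L$. For fixed
$\pi$, the scheme consists of finitely many operations which are continuous in
$L^2$. Therefore $D_k$ and $R_{k,\ell}$ converge in $L^2$, and the estimate passes
to the limit.
\end{proof}

\begin{rem}
The weight $\Lambda_\ell$ dominates $|\sigma_\ell(X_\ell)|^2$, and it passes
through the telescoping sum because it is nondecreasing. It replaces the
$L^p$-estimates with $p>2$ of \cite{HaTa}. Also, since we differentiate with
respect to the current state, no inverse of a stochastic flow appears.
\end{rem}

\section{Main results}\label{sec_main}

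\subsection{Statements of the main results}

We return to \eqref{BSVIE} and \eqref{SDE}, with the assumptions of \cite{HaTa}.
We write $\xi=(x_1,x_2)$ and $\theta=(y,z_1,z_2)$. A \emph{modulus} is a
continuous increasing function $\rho:[0,\infty)\to[0,\infty)$ with $\rho(0)=0$.
All the coefficients are deterministic and measurable.

\begin{itemize}
\item[$(\mathrm H_{\psi,g})$]
The functions $\psi(t,\cdot)$ and $g(t,s,\cdot)$ are $L$-Lipschitz, and
\[
\int_0^T|\psi(t,0)|^2\rd t+\int_0^T\!\!\int_t^T|g(t,s,0)|^2\rd s\rd t\le L.
\]
For some modulus $\rho_{\psi,g}$ and all $0\le t,t'\le s\le T$,
\[
|\psi(t,\xi)-\psi(t',\xi)|+|g(t,s,\xi,\theta)-g(t',s,\xi,\theta)|
\le\rho_{\psi,g}(|t-t'|)(1+|\xi|_1+|\theta|_1).
\]
\item[$(\mathrm H_{b,\sigma})$]
The functions $b(s,\cdot)$ and $\sigma(s,\cdot)$ are $L$-Lipschitz, and
$|b(s,0)|+|\sigma(s,0)|\le L$. For some modulus $\rho_\sigma$, we have
$|\sigma(s,x')-\sigma(s',x')|\le\rho_\sigma(|s-s'|)(1+|x'|)$.
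\item[$(\mathrm H_{\psi,g})'$]
$(\mathrm H_{\psi,g})$ holds and, for all $(t,s),(t',s')\in\Delta[0,T]$,
\[
|\psi(t,\xi)-\psi(t',\xi)|+|g(t,s,\xi,\theta)-g(t',s',\xi,\theta)|
\le L(|t-t'|^{1/2}+|s-s'|^{1/2})(1+|\xi|_1+|\theta|_1).
\]
\item[$(\mathrm H_{b,\sigma})'$]
$(\mathrm H_{b,\sigma})$ holds and
$|b(s,x')-b(s',x')|+|\sigma(s,x')-\sigma(s',x')|\le L|s-s'|^{1/2}(1+|x'|)$.
\end{itemize}

Under $(\mathrm H_{b,\sigma})$, the SDE \eqref{SDE} has a unique solution, which
satisfies the standard bounds (see \cite{Zh17})
\begin{equation}\label{Xbound}
\e[|X(t)|^2]\le C(1+|x|^2),\qquad\e[|X(t)-X(s)|^2]\le C(1+|x|^2)|t-s|.
\end{equation}
Under $(\mathrm H_{\psi,g})$, Lemma \ref{Lem_Yong} then applies to
$\Psi(t)=\psi(t,X(t),X(T))$ and $G(t,s,\theta)=g(t,s,X(t),X(s),\theta)$. Let
$(Y,Z)$ be the adapted M-solution. Lemma \ref{Lem_apriori}, with
$\Xi(t)=\Psi(t)+\int_t^TG(t,s,0)\rd s$ and
$f(t,s)=G(t,s,\Theta(t,s))-G(t,s,0)$, gives
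\begin{equation}\label{Ybound}
\|(Y,Z)\|^2\le C(1+|x|^2).
\end{equation}

The moduli of the $L^2$-time regularity of $Y$ and $Z$ are
\begin{align*}
\mathcal E(Y;\pi)&:=\sum_k\e\Big[\int_{t_k}^{t_{k+1}}|Y(t)-\overline Y_k|^2\rd t\Big],\\
\mathcal E(Z;\pi)&:=\sum_{k,\ell}\e\Big[\int_{t_k}^{t_{k+1}}\!\!\int_{t_\ell}^{t_{\ell+1}}|Z(t,s)-\overline Z_{k,\ell}|^2\rd s\rd t\Big],
\end{align*}
where
\[
\overline Y_k:=\frac1{\Delta t_k}\e_{t_k}\Big[\int_{t_k}^{t_{k+1}}Y(t)\rd t\Big],\qquad
\overline Z_{k,\ell}:=\frac1{\Delta t_k\Delta t_\ell}\e_{t_\ell}\Big[\int_{t_k}^{t_{k+1}}\!\!\int_{t_\ell}^{t_{\ell+1}}Z(t,s)\rd s\rd t\Big].
\]

\begin{theo}\label{Thm_reg}
Assume $(\mathrm H_{\psi,g})$ and $(\mathrm H_{b,\sigma})$. For every mesh $\pi$,
\[
\mathcal E(Y;\pi)+\mathcal E(Z;\pi)\le C(1+|x|^2)\big\{|\pi|+\rho_{\psi,g}(|\pi|)^2+\rho_\sigma(|\pi|)^2\big\}.
\]
\end{theo}

The backward Euler--Maruyama scheme of \cite{HaTa} is \eqref{scheme} with
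\[
b_\ell=b(t_\ell,\cdot),\quad\sigma_\ell=\sigma(t_\ell,\cdot),\quad
\psi_k=\psi(t_k,\cdot),\quad g_{k,\ell}=g(t_k,t_\ell,\cdot).
\]
For this choice, we write $Y^\pi(t_k,t_\ell)=Y_{k,\ell}$ and
$Z^\pi(t_k,t_\ell)=Z_{k,\ell}$.

\begin{theo}\label{Thm_rate}
Assume $(\mathrm H_{\psi,g})'$ and $(\mathrm H_{b,\sigma})'$. For every mesh $\pi$,
\begin{multline*}
\sum_k\e\Big[\int_{t_k}^{t_{k+1}}|Y(t)-Y^\pi(t_k,t_k)|^2\rd t\Big]
+\sum_{k,\ell}\e\Big[\int_{t_k}^{t_{k+1}}\!\!\int_{t_\ell}^{t_{\ell+1}}|Z(t,s)-Z^\pi(t_k,t_\ell)|^2\rd s\rd t\Big]\\
\le C(1+|x|^2)|\pi|.
\end{multline*}
\end{theo}

\begin{rem}
Theorem \ref{Thm_reg} is \cite[Theorem 5.3]{HaTa}. Theorem \ref{Thm_rate} is
\cite[Theorem 5.5]{HaTa} with the condition $|\pi|\le\delta$ removed. As there,
$\sigma$ may be degenerate and unbounded, and the step sizes need not be
comparable to each other.
\end{rem}

\subsection{Proofs of the main results}

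We prove both theorems at once by considering two cases:
\begin{itemize}
\item[(a)] $(\mathrm H_{\psi,g})$ and $(\mathrm H_{b,\sigma})$ hold,
$\kappa(s):=s$, and
$\varepsilon:=\{|\pi|+\rho_{\psi,g}(|\pi|)^2+\rho_\sigma(|\pi|)^2\}^{1/2}$;
\item[(b)] $(\mathrm H_{\psi,g})'$ and $(\mathrm H_{b,\sigma})'$ hold,
$\kappa(s):=\tau(s)$, and $\varepsilon:=|\pi|^{1/2}$.
\end{itemize}
In both cases $|\pi|\le\varepsilon^2$ and, for $(t,s)\in\Delta[0,T]$,
\begin{align}
|b(s,x')-b(\kappa(s),x')|+|\sigma(s,x')-\sigma(\tau(s),x')|&\le C\varepsilon(1+|x'|),\label{freeze1}\\
|\psi(t,\xi)-\psi(\tau(t),\xi)|+|g(t,s,\xi,\theta)-g(\tau(t),\kappa(s),\xi,\theta)|
&\le C\varepsilon(1+|\xi|_1+|\theta|_1).\label{freeze2}
\end{align}
We consider the scheme \eqref{scheme} with $\sigma_\ell=\sigma(t_\ell,\cdot)$,
$\psi_k=\psi(t_k,\cdot)$ and
\[
b_\ell=\frac1{\Delta t_\ell}\int_{t_\ell}^{t_{\ell+1}}b(\kappa(s),\cdot)\rd s,\qquad
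g_{k,\ell}=\frac1{\Delta t_\ell}\int_{t_\ell}^{t_{\ell+1}}g(t_k,\kappa(s),\cdot)\rd s\quad(k<\ell).
\]
The last integral is finite by \eqref{freeze2}, applied with some
$t\in(t_k,t_{k+1})$ for which $g(t,\cdot,0)\in L^2(t,T)$. These functions satisfy
the assumptions of Section \ref{sec_scheme}, and in case (b) they give the scheme
of Theorem \ref{Thm_rate}. For $t\in[t_k,t_{k+1})$ and $s\in[t_\ell,t_{\ell+1})$,
we put
\[
\widetilde X(t):=X_k,\qquad\widetilde Y(t):=Y_{k,k},\qquad\widetilde Z(t,s):=Z_{k,\ell},
\]
and $\widetilde X(T):=X_N$.

\begin{prop}\label{Prop_error}
In both cases, $\|(Y-\widetilde Y,Z-\widetilde Z)\|^2\le C(1+|x|^2)\varepsilon^2$.
\end{prop}

\begin{proof}
\emph{Step 1: The forward equation.} We have
\[
\widetilde X(t)=x+\int_0^{\tau(t)}b(\kappa(s),\widetilde X(s))\rd s
+\int_0^{\tau(t)}\sigma(\tau(s),\widetilde X(s))\rd W(s).
\]
We subtract this from the equation for $X(\tau(t))$. By \eqref{Xbound},
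\eqref{freeze1} and the Lipschitz property, the bounded function
$e(t)=\e[|X(t)-\widetilde X(t)|^2]$ satisfies
$e(t)\le C(1+|x|^2)\varepsilon^2+C\int_0^te(s)\rd s$. Gronwall's inequality gives
\begin{equation}\label{forward}
\sup_{t\in[0,T]}\e[|X(t)-\widetilde X(t)|^2]\le C(1+|x|^2)\varepsilon^2.
\end{equation}

\emph{Step 2: The scheme as a BSVIE.} By the martingale representation theorem,
for each $k$ there is a square-integrable progressively measurable process
$\zeta_k$ with
\[
Y_{k,\ell+1}-\e_{t_\ell}[Y_{k,\ell+1}]=\int_{t_\ell}^{t_{\ell+1}}\zeta_k(s)\rd W(s)
\quad\text{for all }\ell.
\]
For $t\in[t_k,t_{k+1})$, we put $\widehat Z(t,s):=\zeta_k(s)$ and
$\widehat Y(t):=Y_{k,0}+\int_0^t\zeta_k(s)\rd W(s)$. Since $Y_{k,0}$ is a.s.\
constant, $(\widehat Y,\widehat Z)\in\cM$. The driver in \eqref{scheme} vanishes
for $\ell\le k$, so $\widehat Y(t)-\widetilde Y(t)=\e_t[D_k]$. Moreover,
$R_{k,\ell}=\int_{t_\ell}^{t_{\ell+1}}(\zeta_k(s)-Z_{k,\ell})\rd W(s)$. Thus It\^o's
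isometry and Proposition \ref{Prop_rem} give
\begin{equation}\label{hat}
\|(\widehat Y-\widetilde Y,\widehat Z-\widetilde Z)\|^2
\le\sum_k\Delta t_k\,\e\Big[|D_k|^2+\sum_\ell|R_{k,\ell}|^2\Big]\le C(1+|x|^2)|\pi|.
\end{equation}
Summing the last line of \eqref{scheme} over $\ell$, we obtain, for $t\in[0,T)$,
\begin{equation}\label{hatBSVIE}
\widehat Y(t)=\Psi^\pi(t)+\int_t^TG^\pi(t,s,\widetilde\Theta(t,s))\rd s-\int_t^T\widehat Z(t,s)\rd W(s),
\end{equation}
where
\[
\Psi^\pi(t):=\psi(\tau(t),\widetilde X(t),\widetilde X(T)),\qquad
G^\pi(t,s,\theta):=g(\tau(t),\kappa(s),\widetilde X(t),\widetilde X(s),\theta)\1_{\{s\ge\tau^*(t)\}}.
\]

\emph{Step 3: Comparison.} We omit the arguments $(t,s)$ and subtract
\eqref{hatBSVIE} from \eqref{BSVIE}. The pair
$(Y-\widehat Y,Z-\widehat Z)\in\cM$ satisfies the equation of Lemma
\ref{Lem_apriori} with $f=G^\pi(\Theta)-G^\pi(\widehat\Theta)$ and
\[
\Xi(t)=\{\Psi(t)-\Psi^\pi(t)\}+\int_t^T\{G(\Theta)-G^\pi(\Theta)\}\rd s
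+\int_t^T\{G^\pi(\widehat\Theta)-G^\pi(\widetilde\Theta)\}\rd s.
\]
Here $f(t,\cdot)$ is adapted and $|f|\le L|\Theta-\widehat\Theta|_1$. We claim that
each of the three terms of $\Xi$ has squared $L^2([0,T]\times\Omega)$-norm at most
$C(1+|x|^2)\varepsilon^2$.

For the first term, this follows from \eqref{freeze2}, \eqref{Xbound} and
\eqref{forward}. For the third term, it follows from the Lipschitz property,
\eqref{triple} and \eqref{hat}. We split the second term at $s=\tau^*(t)$. On
$[t,\tau^*(t))$ we have $G^\pi=0$, and
\[
\Big|\int_t^{\tau^*(t)}G(\Theta)\rd s\Big|^2
\le C|\pi|\int_t^T\big\{|g(t,s,0)|^2+|X(t)|^2+|X(s)|^2+|\Theta|_1^2\big\}\rd s.
\]
On $[\tau^*(t),T)$, by \eqref{freeze2},
\[
|G(\Theta)-G^\pi(\Theta)|\le C\varepsilon\big(1+|X(t)|+|X(s)|+|\Theta|_1\big)
+L|X(t)-\widetilde X(t)|+L|X(s)-\widetilde X(s)|.
\]
The claim now follows from $(\mathrm H_{\psi,g})$, \eqref{triple}, \eqref{Xbound},
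\eqref{Ybound} and \eqref{forward}.

Lemma \ref{Lem_apriori} therefore gives
$\|(Y-\widehat Y,Z-\widehat Z)\|^2\le C(1+|x|^2)\varepsilon^2$. Combining this with
\eqref{hat} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_reg}]
The variable $\overline Y_k$ is the orthogonal projection of $Y$ in
$L^2([t_k,t_{k+1}]\times\Omega)$ onto the $\cF_{t_k}$-measurable random variables.
Likewise, $\overline Z_{k,\ell}$ is the orthogonal projection of $Z$ on the cell
$[t_k,t_{k+1}]\times[t_\ell,t_{\ell+1}]$ onto the $\cF_{t_\ell}$-measurable random
variables. Since $Y_{k,k}$ and $Z_{k,\ell}$ belong to these subspaces, we have
$\mathcal E(Y;\pi)+\mathcal E(Z;\pi)\le\|(Y-\widetilde Y,Z-\widetilde Z)\|^2$. It
remains to apply Proposition \ref{Prop_error} in case (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_rate}]
This is Proposition \ref{Prop_error} in case (b).
\end{proof}

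\appendix
\section{Appendix: BSDE approximations}

In this appendix, we derive \cite[Theorem 3.6]{HaTa} from Lemma
\ref{Lem_apriori}. For Type-I equations, such approximations appear in
\cite{WaY18,WaTYo19}, and they are deduced from Yong's stability estimate in
\cite{DLDN26}.

Let $(\Psi,G)$ be as in Lemma \ref{Lem_Yong}, and let $(Y,Z)$ be the adapted
M-solution of \eqref{general}. Assume that, for some modulus $\rho$, all
$0\le t,t'\le s\le T$ and all square-integrable random triples $\vartheta$,
\begin{equation}\label{cont}
\e\big[|\Psi(t)-\Psi(t')|^2+|G(t,s,\vartheta)-G(t',s,\vartheta)|^2\big]
\le\rho(|t-t'|)^2\big(1+\e[|\vartheta|_1^2]\big).
\end{equation}
For $t\in[t_k,t_{k+1})$, let
$\mathcal IZ(s,t):=\frac1{\Delta t_k}\int_{t_k}^{t_{k+1}}Z(s,r)\rd r$. For
$k=N-1,\dots,0$, we solve successively the BSDEs
\begin{align*}
\mathscr Y(t_k,s)&=\Psi(t_k)+\int_{s\vee t_{k+1}}^T
G\big(t_k,r,\mathscr Y(\tau(r),r),\mathscr Z(t_k,r),\mathcal I\mathscr Z(\tau(r),t_k)\big)\rd r\\
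&\quad-\int_s^T\mathscr Z(t_k,r)\rd W(r),\quad s\in[0,T].
\end{align*}
Each is a Lipschitz BSDE whose data are square integrable by \eqref{cont}, so it
has a unique solution by \cite{PaPe90}. We now write
$\widehat Y(t)=\mathscr Y(\tau(t),t)$ and $\widehat Z(t,s)=\mathscr Z(\tau(t),s)$.

\begin{theo}
We have $\|(Y-\widehat Y,Z-\widehat Z)\|\to0$ as $|\pi|\to0$.
\end{theo}

\begin{proof}
The driver of the $k$-th BSDE vanishes on $[0,t_{k+1})$, so
$(\widehat Y,\widehat Z)\in\cM$. Let $\Theta^{\mathcal I}(t,s)=(Y(s),Z(t,s),\mathcal IZ(s,t))$,
and define $\widehat\Theta^{\mathcal I}$ in the same way. The pair
$(Y-\widehat Y,Z-\widehat Z)$ satisfies the equation of Lemma \ref{Lem_apriori} with
\begin{align*}
f(t,s)&=\{G(\tau(t),s,\Theta^{\mathcal I})-G(\tau(t),s,\widehat\Theta^{\mathcal I})\}\1_{\{s\ge\tau^*(t)\}},\\
\Xi(t)&=\Psi(t)-\Psi(\tau(t))+\int_t^{\tau^*(t)}G(t,s,\Theta)\rd s
+\int_{\tau^*(t)}^T\{G(t,s,\Theta)-G(\tau(t),s,\Theta^{\mathcal I})\}\rd s.
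\end{align*}
The process $f(t,\cdot)$ is adapted, and $s\ge\tau^*(t)$ is equivalent to
$t<\tau(s)$. By Jensen's inequality and \eqref{Mprop},
\[
\e\Big[\int_0^{\tau(s)}|\mathcal I(Z-\widehat Z)(s,t)|^2\rd t\Big]\le\e[|Y(s)-\widehat Y(s)|^2],
\quad\text{a.e. }s.
\]
Hence \eqref{cond} holds. By Lemma \ref{Lem_apriori}, \eqref{cont} and the
Cauchy--Schwarz inequality,
\[
\|(Y-\widehat Y,Z-\widehat Z)\|^2\le C'\{|\pi|+\rho(|\pi|)^2\}
+C\,\e\Big[\int_0^T\!\!\int_0^T|Z(s,t)-\mathcal IZ(s,t)|^2\rd t\rd s\Big],
\]
where $C'$ does not depend on $\pi$. The operators $\mathcal I$ are contractions
on $L^2(0,T;L^2([0,T]\times\Omega))$, and they converge to the identity on the
dense set of functions continuous in $t$. So the last term tends to zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BePo13}
C. Bender and S. Pokalyuk, Discretization of backward stochastic Volterra
integral equations, in \emph{Recent Developments in Computational Finance},
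World Scientific, 2013, 245--278.

\bibitem{BeSt13}
C. Bender and J. Steiner, A posteriori estimates for backward SDEs,
\emph{SIAM/ASA J. Uncertain. Quantif.} 1 (2013), 139--163.

\bibitem{BoTo04}
B. Bouchard and N. Touzi, Discrete-time approximation and Monte-Carlo simulation
of backward stochastic differential equations, \emph{Stochastic Process. Appl.}
111 (2004), 175--206.

\bibitem{BLM13}
S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities: A
Nonasymptotic Theory of Independence}, Oxford University Press, 2013.

\bibitem{DLDN26}
P. Diaz-Lozano and G. Di Nunno, H\"older regularity for backward stochastic
Volterra integral equations and applications to numerical schemes,
arXiv:2607.04012, 2026.

\bibitem{HaTa}
Y. Hamaguchi and D. Taguchi, Approximations for adapted M-solutions of Type-II
backward stochastic Volterra integral equations, \emph{ESAIM Probab. Stat.} 27
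(2023), 19--79; arXiv:2102.08536. Statement numbers refer to the arXiv version.

\bibitem{Li02}
J. Lin, Adapted solution of a backward stochastic nonlinear Volterra integral
equation, \emph{Stochastic Anal. Appl.} 20 (2002), 165--183.

\bibitem{PaPe90}
E. Pardoux and S. Peng, Adapted solution of a backward stochastic differential
equation, \emph{Systems Control Lett.} 14 (1990), 55--61.

\bibitem{ShWaYo15}
Y. Shi, T. Wang and J. Yong, Optimal control problems of forward-backward
stochastic Volterra integral equations, \emph{Math. Control Relat. Fields} 5
(2015), 613--649.

\bibitem{WaTYo19}
T. Wang and J. Yong, Backward stochastic Volterra integral
equations---representation of adapted solutions, \emph{Stochastic Process.
Appl.} 129 (2019), 4926--4964.

\bibitem{WaY18}
Y. Wang, A numerical scheme for BSVIEs, arXiv:1605.04865, 2016.

\bibitem{Yo06}
J. Yong, Backward stochastic Volterra integral equations and some related
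problems, \emph{Stochastic Process. Appl.} 116 (2006), 779--795.

\bibitem{Yo08}
J. Yong, Well-posedness and regularity of backward stochastic Volterra integral
equations, \emph{Probab. Theory Related Fields} 142 (2008), 21--77.

\bibitem{Zh04}
J. Zhang, A numerical scheme for BSDEs, \emph{Ann. Appl. Probab.} 14 (2004),
459--488.

\bibitem{Zh17}
J. Zhang, \emph{Backward Stochastic Differential Equations: From Linear to Fully
Nonlinear Theory}, Springer, 2017.

\end{thebibliography}

\end{document}
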